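# Secure Multiplex Coding with Arbitrarily Distributed Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure multiplex coding (SMC), several messages sent over a broadcast channel hide one another from an eavesdropper. The capacity region and the strong security of SMC are known for asymptotically conditionally uniform messages. We remove this hypothesis. If the code may depend on the source, the whole region is achievable for every joint distribution of the messages, with exponentially small leakage where strong security was known. We also determine the optimal leakage rate of each individual source.

If the code may not depend on the source, the optimal leakage is given by a different formula. We attain it with one code, obtained by adding a polynomial-time layer to an error-correcting code, and we prove a matching converse. Finally, we find the threshold for strong security of information-stable sources, and show that weak and strong security differ for general sources.

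## I. Introduction

### A. Overview

In the wire-tap model [1] and the broadcast channel with confidential messages (BCC) [2], Alice protects a message from Eve by sending dummy randomness along with it to Bob. Kobayashi, Yamamoto and Ogawa [3] replaced the dummy by other secret messages. In the resulting SMC, Alice sends $S=(S_1,\ldots,S_T)$ and requires secrecy only for certain subcollections $S_{\mathcal I}$. A common message $S_0$ for both receivers was added in [5].

Hayashi and Matsumoto [4] extended SMC to dependent and non-uniform messages. Their capacity theorem gives the leakage rate
$$[R_{\mathcal I}-C(R_0,R)]_+ .$$
Here $R_0$, $R$ and $R_{\mathcal I}$ are the rates of $S_0$, $S$ and $S_{\mathcal I}$, and $C(R_0,R)$ is the largest equivocation rate of the BCC at these transmission rates. The theorem assumes that the remaining messages have asymptotically full conditional entropy, and their strong security theorem needs a further condition on Rényi entropies. For other sources, [4, Section IX-A] gives an upper bound without a converse.

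We solve the problem without uniformity conditions. There are two answers, according to whether the source is known.

### B. Coding for a Known Source

Theorem 17 shows that both conditions of [4] can be deleted: the same region, and strong security, are achievable for every source. Theorem 19 goes further. Let $h_0$, $h$ and $h_{S_{\mathcal I}}$ be the normalized self-informations of $S_0$, of $S$ given $S_0$, and of $S_{\mathcal I}$ given $S_0$. The optimal leakage rate is
$$\mathbf E\,[h_{S_{\mathcal I}}-C(h_0,h)]_+ ,$$
and one code attains it for all $\mathcal I$ at once.

### C. Source-Universal Coding

The SMC codes in [4] are selected after the source is fixed, and the method there does not give source universality for SMC [4, Sections XII and XIII]. Theorem 11 gives one code whose leakage rate, for every source, is essentially at most
$$\mathbf E\min\bigl\{h_{S_{\mathcal I}},\ [R-C(R_0,R)-(h-h_{S_{\mathcal I}})]_+\bigr\}.$$
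Theorem 15 shows that no code does better on all sources with a given information spectrum. Our code is also universal for the channel, and it protects every function of the messages.

### D. Relation to Earlier Work

Non-uniform randomization was also studied by Chou, Vellambi, Bloch and Kliewer [6], for two independent memoryless sources and a vanishing rate of private randomness. Multiplex network coding with dependent messages was treated in [7]. Like [4], we allow a stochastic encoder. Hiding all functions of a high-entropy message is the goal of entropic security [8], [9], which is formulated for ciphers with a shared key.

Several of our tools are borrowed.

- Reusing one weak source with fresh seeds is the idea of the Nisan–Zuckerman generator [10].
- We use the expander of Guruswami, Umans and Vadhan [11], whose linear version is due to Cheraghchi [12].
- The affine randomization is that of [4, Theorem 17]. Transmitting and reusing its seed, and measuring Eve's knowledge by smooth max-information, follow [13], [14].
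- For known sources we use homophonic coding [15], which Ryabko [16] combined with entropically secure ciphers. Sending a random label for atypical messages appears in [6].
- Our converses rest on the single-letterization of [2]. Partitioning by self-information, and a statement close to Lemma 16 without a common message, appear in the work of Graves and Wong [17].

### E. Organization of This Paper

Sections II and III fix the notation and prepare facts on the BCC. Section IV develops a form of channel resolvability that holds for all sources at once. Sections V and VI treat unknown and known sources, respectively. The Appendix contains a single-letterization.

## II. Notation in This Paper

All sets are finite and logarithms are natural. We write $[x]_+=\max(x,0)$, and $\mathbf E[\,\cdot\,]_+$ is the mean of the positive part. For a channel $W$, $W_a$ is the output distribution for the input $a$, and $W\circ P$ is that for the input distribution $P$. We put $\|P-Q\|=\frac12\sum_o|P(o)-Q(o)|$. The binary entropy is $h_{\rm b}$.

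The random variable $\imath(A|B):=-\log P_{A|B}(A|B)$ has mean $H(A|B)$. We use three elementary facts. For $y\ge0$, an event $\mathcal E$ and a random variable $\Theta$,
$$\Pr\{\imath(A|B)>\log|\mathcal A|+y\}\le e^{-y},\qquad \mathbf E[\imath(A|B)-\log|\mathcal A|-y]_+\le e^{-y},\tag{1}$$
$$0\le \mathbf E[\imath(A|B)\mid\mathcal E]-H(A|B,\mathcal E)\le-\log\Pr\mathcal E,\tag{2}$$
$$|I(A;Z|B)-I(A;Z|B,\Theta)|\le H(\Theta).\tag{3}$$
In (2), the middle term is a conditional divergence, and it is at most $D(P_{AB|\mathcal E}\|P_{AB})$.

## III. Broadcast Channels with Confidential Messages

### A. Formulation and Review of Existing Results

Fix a discrete memoryless channel $P_{YZ|X}$. We assume that both $P_{Y|X}$ and $P_{Z|X}$ have positive capacity, since otherwise nothing can be sent or nothing leaks.

The messages are $S_0\in\mathcal S_0$ and $S=(S_1,\ldots,S_T)\in\mathcal S=\mathcal S_1\times\cdots\times\mathcal S_T$. Their dependence on the length $n$ is suppressed. A code consists of a stochastic encoder into $\mathcal X^n$, Bob's decoder for $(S_0,S)$, and Eve's decoder for $S_0$. Their error probabilities are $P_b$ and $P_e$. A sequence of codes is *reliable* if $P_b+P_e\to0$.

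As in [4], the leaked information about a random variable $F$ is $I(F;Z^n|S_0)$. The main case is $F=S_{\mathcal I}:=(S_i)_{i\in\mathcal I}$. Given rates $R_i$, we put $R_{\mathcal I}=\sum_{i\in\mathcal I}R_i$ and $R=\sum_{i=1}^TR_i$.

**Definition 1.** For a Markov chain $U\to V\to X\to YZ$, let
$$I_0=\min[I(U;Y),I(U;Z)],\quad I_Y=I(V;Y|U),\quad I_Z=I(V;Z|U).$$
The chain is *admissible* for a pair $(r_0,r)\ge0$ if $r_0\le I_0$ and $r_0+r\le I_0+I_Y$. Let $\mathcal D$ be the set of pairs that have an admissible chain. Let $C(r_0,r)$ be the supremum of $[I_Y-I_Z]_+$ over these chains, with $C=0$ outside $\mathcal D$. Finally, put
$$\mathcal D_\gamma=\{x\ge0: x+(\gamma,\gamma)\in\mathcal D\},\qquad \mathcal D^\circ=\bigcup_{\gamma>0}\mathcal D_\gamma .$$

The following is the result that we improve.

**Theorem 2** ([4, Theorem 37]). *Let $|\mathcal S_i|=e^{nR_i}$. For messages that are weak asymptotically conditionally uniform (WACU), i.e., $\frac1nH(S_{\mathcal I^c}|S_{\mathcal I},S_0)\to R_{\mathcal I^c}$, the closure of the achievable transmission and leakage rates is given by*
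$$(R_0,R)\in\mathcal D,\qquad R_{l,\mathcal I}\ge[R_{\mathcal I}-C(R_0,R)]_+ .\tag{4}$$

For $R_{\mathcal I}<C(R_0,R)$, [4, Theorem 42] proves strong security, $I(S_{\mathcal I};Z^n|S_0)\to0$. It assumes that conditional Rényi entropies of order $1+\beta(\log n)/n$ have nearly full rate for every $\beta>0$.

Our error-correcting ingredient is the following code.

**Proposition 3** (Körner and Sgarro [18]; see also [4, Theorem 13]). *Fix $P_{UV}$, $P_{X|V}$ and $R_c,R_p>0$. There are joint types $Q_k\to P_{UV}$ and codes of length $k$ with $\lfloor e^{kR_c}\rfloor$ common messages $i$ and $\lfloor e^{kR_p}\rfloor$ private messages $j$ such that:*

1. *The code assigns sequences $u(i)$ and $v(i,j)$ of joint type $Q_k$, and sends $v(i,j)$ through $P_{X|V}^k$.*
2. *For every channel with $R_c<I_0$ and $R_p<I_Y$, Bob decodes $(i,j)$ and Eve decodes $i$ with maximal error probabilities exponentially small in $k$.*

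### B. Two Properties of the Function $C$

**Lemma 4.** *Let $x,y\in\mathcal D$, with at least one of them in $\mathcal D_\gamma$. If $x\le y+(\delta,\delta)$ and $0\le\delta\le\gamma$, then $C(y)\le C(x)+(\delta/\gamma)\log|\mathcal X|$.*

*Proof.* If a chain has $I_Y<I_Z$, replace $U$ by $V$. The new chain has $I_Y=I_Z=0$, and its $I_0$ is at least the old $I_0+I_Y$. Hence chains with $I_Y\ge I_Z$ suffice in Definition 1.

Adjoining a time-sharing variable to $U$ and $V$ now shows that $\mathcal D$ is convex and that $C$ is concave on it. Also, $C$ is non-increasing and $0\le C\le\log|\mathcal X|$. The coordinatewise minimum $z$ of $x$ and $y$ lies in $\mathcal D_\gamma$. Therefore
$$C(x)\ge C(z+(\delta,\delta))\ge(1-\delta/\gamma)C(z)\ge(1-\delta/\gamma)C(y).\qquad∎$$

The next lemma is the converse of [2], written for dependent messages. It is proved in the Appendix.

**Lemma 5.** *Suppose that $P_b+P_e\le\xi$ for some code and some distribution of the messages. Put $\zeta=\frac2n(\log2+\xi\log(|\mathcal S_0||\mathcal S|))$ and*
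$$x=\Bigl([\tfrac1nH(S_0)-\zeta]_+,\ [\tfrac1nH(S|S_0)-\zeta]_+\Bigr).$$
*Then $x\in\mathcal D$ and $H(S|Z^n,S_0)\le nC(x)+n\zeta$.*

## IV. General Channel Resolvability for All Sources

### A. Repeated Use of One Source

In [4, Theorems 14 and 17], a random encoder is good on average for each fixed source. We need one encoder that is good for every source. To this end we use the same input in several rounds, and charge each round only for what Eve learns in it.

**Definition 6.** Let $W$ be a channel from $\mathcal A$ to $\mathcal O$, and let $\lambda\ge0$.

- $W$ is *$(\lambda,\eta)$-bounded* if there are functions $0\le W'_a\le W_a$ with $\sum_oW'_a(o)\ge1-\eta$ for all $a$, and $\sum_o\max_aW'_a(o)\le e^\lambda$.
- For an integer $K\le|\mathcal A|$, $W$ is *$(K,\eta)$-resolving* if there is a distribution $Q$ such that $\|W\circ P-Q\|\le\eta$ whenever $\max_aP(a)\le1/K$.

If $t$ channels are $(\lambda,\eta)$-bounded, their joint output is $(t\lambda,t\eta)$-bounded, as one sees by multiplying the functions $W'$.

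**Theorem 7.** *Let $W^{(1)},\ldots,W^{(m)}$ be $(\lambda,\eta)$-bounded and $(K,\eta)$-resolving channels from $\mathcal A$ to $\mathcal O$, with $0<\eta\le1/4$. Put $\Lambda=\lambda+\log(1/\eta)$. Feed the same input $A$ to all of them, with conditionally independent outputs $O^m=(O_1,\ldots,O_m)$. There is a distribution $Q^*$ such that every $P_A$ satisfies*
$$D(P_{O^m}\|Q^*)\le\mathbf E\Bigl[m\Lambda+\log\frac K\eta-\imath(A)\Bigr]_++m\eta\Bigl(4+2\log\frac{|\mathcal O|}\eta+m\Lambda\Bigr).\tag{5}$$

*Proof.* First consider one channel $W=W^{(t)}$. Let $Q$ be as in Definition 6. Let $\tilde Q$ be the distribution proportional to $\max_aW'_a$, so that $W'_a\le e^\lambda\tilde Q$. Define
$$Q^*_t=(1-2\eta)Q+\eta\tilde Q+\eta/|\mathcal O| .$$

Split any input distribution as $P=P^{\rm l}+P^{\rm h}$, where $P^{\rm h}$ is the restriction to $\{a:P(a)>1/K\}$. Let $p$ be the mass of $P^{\rm h}$. Since $K\le|\mathcal A|$, some distribution $\bar P\ge P^{\rm l}$ has $\max\bar P\le1/K$. Hence $[W\circ P^{\rm l}-Q]_+$ has mass at most $\eta$.

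We can therefore write $W\circ P=\mu_1+\mu_2+\mu_3$, where

- $\mu_1=\min(W\circ P^{\rm l},Q)\le Q$;
- $\mu_2=W'\circ P^{\rm h}\le e^\lambda\tilde Q$ has mass at most $p$;
- $\mu_3\ge0$ has mass at most $2\eta$.

Apply the log-sum inequality to these three terms and the three terms of $Q_t^*$. Since $-\log(1-2\eta)\le4\eta$, we obtain
$$D(W\circ P\|Q^*_t)\le4\eta+p\Lambda+2\eta\log(|\mathcal O|/\eta).\tag{6}$$

Now let $Q^*=Q_1^*\times\cdots\times Q_m^*$. By the chain rule, the left side of (5) is the sum over $t$ of the means of $D(W^{(t)}\circ P_{A|O^{t-1}}\|Q_t^*)$. When (6) is applied to this posterior, the mean of $p$ is $\Pr\{A\in\mathcal L(O^{t-1})\}$, where
$$\mathcal L(o)=\{a:P_{A|O^{t-1}}(a|o)>1/K\}$$
has at most $K$ elements.

Put $x_t=(t-1)\Lambda+\log(K/\eta)$. The channel from $A$ to $O^{t-1}$ is $((t-1)\lambda,(t-1)\eta)$-bounded, so
$$\Pr\{A\in\mathcal L(O^{t-1}),\ \imath(A)\ge x_t\}\le(t-1)\eta+Ke^{-x_t}e^{(t-1)\lambda}\le m\eta .$$
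Thus the mean of $p$ is at most $\Pr\{\imath(A)<x_t\}+m\eta$. The numbers $x_t$ are spaced by $\Lambda$, so
$$\Lambda\cdot|\{t\le m:\imath(A)<x_t\}|\le[m\Lambda+\log(K/\eta)-\imath(A)]_+ .$$
Summing (6) over $t$ gives (5). ∎

### B. Algebraic Construction of a Round

Let $m\ge2$ and $d=m(m-1)$. Let $2\le w\le q$ be powers of two with $(q/w)^m\le q$, and put $K=w^m$. Let $\mathcal A$ be the set of polynomials over $\mathbb F_q$ of degree less than $d$. Fix an irreducible polynomial $\chi$ of degree $d$. For $f\in\mathcal A$ and $j\in\mathbb F_q$, define
$$f_i=f^{\,w^{i-1}}\bmod\chi,\qquad\Gamma_j(f)=(f_1(j),\ldots,f_m(j)).$$
Each $\Gamma_j$ is $\mathbb F_2$-linear because $w$ is a power of two.

**Proposition 8** ([11, Theorem 3.3]). *Every $\mathcal A'\subset\mathcal A$ with $|\mathcal A'|\le K$ satisfies*
$$\sum_{j\in\mathbb F_q}|\Gamma_j(\mathcal A')|\ge\bigl(q-(d-1)(w-1)m\bigr)|\mathcal A'| .$$

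In particular, the average of $|\Gamma_j(\mathcal A')|/|\mathcal A'|$ over $j$ is at least $1-m^3w/q$.

A *seed* is a triple $(J,G_1,G_2)$ of independent uniform elements of $\mathbb F_q$, $\mathbb F_q\setminus\{0\}$ and $\mathbb F_q$, respectively.

**Lemma 9.** *Let $W^{(1)},\ldots,W^{(m)}$ be $(\lambda,\eta)$-bounded channels with input alphabet $\mathbb F_q$. On input $f\in\mathcal A$, draw a seed, and let $Z_i$ be the output of $W^{(i)}$ for the input $G_1f_i(J)+G_2$. The channel $f\mapsto(J,G_1,G_2,Z_1,\ldots,Z_m)$ is $(m\lambda,m\eta)$-bounded and $(K,\eta')$-resolving, where*
$$\eta'=\frac{m^3w}q+m\eta+m\sqrt{e^\lambda(q/w)^m/q}.$$

*Proof.* Boundedness holds for each value of the seed, and the seed is independent of $f$. This proves the first claim. For the second, put $G=(G_1,G_2)$ and $Q^{(i)}=\frac1q\sum_bW^{(i)}_b$. The target distribution is $P_J\times P_G\times\prod_iQ^{(i)}$.

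*Step (1): One coordinate.* We omit the index $i$ and show that every distribution $P$ on $\mathbb F_q$ satisfies
$$\mathbf E_G\Bigl\|\sum_bP(b)W_{G_1b+G_2}-Q\Bigr\|\le\eta+\sqrt{e^\lambda\max_bP(b)}.\tag{7}$$
For $b\ne b'$, the pair $(G_1b+G_2,G_1b'+G_2)$ is uniform on the pairs of distinct elements. So, for fixed $z$, the variables $W'_{G_1b+G_2}(z)$ have non-positive covariances. Each has mean $Q'(z):=\frac1q\sum_bW'_b(z)$ and variance at most $Q'(z)\max_bW'_b(z)$. It follows that
$$\mathbf E_G\Bigl|\sum_bP(b)W'_{G_1b+G_2}(z)-Q'(z)\Bigr|\le\sqrt{\max_bP(b)\cdot Q'(z)\max_bW'_b(z)} .$$
Sum over $z$ and apply the Cauchy–Schwarz inequality. The part $W-W'$ contributes at most $\eta$ to the distance, which gives (7).

*Step (2): A vector of high entropy.* Let $B\in\mathbb F_q^m$ be independent of $G$ with $\max P_B\le1/K$, and use $B_i$ in place of $f_i(J)$. Then
$$\mathbf E\max_bP_{B_i|B^{i-1}}(b|B^{i-1})\le q^{m-1}/K=(q/w)^m/q .$$
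The outputs $Z^{i-1}$ are generated from $(G,B^{i-1})$, independently of $Z_i$. The triangle inequality and data processing give
$$\Bigl\|P_{GZ^m}-P_G\times\prod_iQ^{(i)}\Bigr\|\le\sum_{i=1}^m\bigl\|P_{GB^{i-1}Z_i}-P_{GB^{i-1}}\times Q^{(i)}\bigr\| .$$
By (7) and Jensen's inequality, this is at most $m\eta+m\sqrt{e^\lambda(q/w)^m/q}$.

*Step (3): Condensing.* A distribution with maximum at most $1/K$ is a mixture of uniform distributions on $K$-element sets. By convexity, we may let $f$ be uniform on such a set $\mathcal A'$. The law of $\Gamma_j(f)$ is then within $1-|\Gamma_j(\mathcal A')|/K$ of the uniform distribution on any $K$-element set containing $\Gamma_j(\mathcal A')$. Apply Step (2) to that distribution and average over $j$, using Proposition 8. ∎

The same expansion lets Bob recover $f$ from $m$ rounds.

**Lemma 10.** *For independent uniform $J_1,\ldots,J_m$, the map $f\mapsto(\Gamma_{J_1}(f),\ldots,\Gamma_{J_m}(f))$ is injective with probability at least $1-2m^4w/q$.*

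*Proof.* Let $\mathcal N_t$ be the common kernel of the first $t$ maps, with $\mathcal N_0=\mathcal A$. Given $J_1,\ldots,J_{t-1}$, choose an $\mathbb F_2$-subspace $\mathcal N\subset\mathcal N_{t-1}$ of size $\min(K,|\mathcal N_{t-1}|)$.

If $\Gamma_{J_t}$ is not injective on $\mathcal N$, then $|\Gamma_{J_t}(\mathcal N)|\le|\mathcal N|/2$. By Proposition 8, this has probability at most $2m^3w/q$. Otherwise $|\mathcal N_t|\le|\mathcal N_{t-1}|/|\mathcal N|$. Since $K^m\ge q^{m(m-1)}=|\mathcal A|$, we have $\mathcal N_m=\{0\}$ when all $m$ steps succeed. ∎

## V. Secure Multiplex Coding with Common Messages: Unknown Source

In this section $(R_0,R)\in\mathcal D^\circ$ is fixed, and $C$ stands for $C(R_0,R)$.

### A. Source-Universal Code

**Theorem 11.** *For every $\epsilon>0$ there is $\kappa>0$ such that the following holds for all large $n$. For message sets with $|\mathcal S_0|\le e^{nR_0}$ and $|\mathcal S|\le e^{nR}$, there is a code with $P_b+P_e\le e^{-n\kappa}$ for every value of the messages, such that every joint distribution of $(S_0,S,F)$ satisfies*
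$$I(F;Z^n|S_0)\le\mathbf E\bigl[n(R-C+\epsilon)-\imath(S|F,S_0)\bigr]_++e^{-n\kappa}.\tag{8}$$

For example, let $|\mathcal S_i|\le e^{nR_i}$ and $F=S_{\mathcal I}$. By (1), the right side of (8) is at most
$$n[R_{\mathcal I}-C+\epsilon]_++\bigl(nR_{\mathcal I^c}-H(S_{\mathcal I^c}|S_{\mathcal I},S_0)\bigr)+2 .$$
So one code attains (4), up to $\epsilon$, for all WACU sources together. Moreover, the leakage is exponentially small for every source whose conditional min-entropy rate given $(S_{\mathcal I},S_0)$ is at least $R-C+\epsilon$.

**Code Construction 1.** Fix a chain and rates with
$$R_0<R_c<I_0,\qquad0<R_p<I_Y,\qquad\bar R:=R_c-R_0+R_p>R .$$
Fix $\delta\in(0,\bar R)$, and choose $m\ge2$ so that
$$\frac{m-1}{m+3}\bar R>R,\qquad\frac{5\bar R}{m+3}\le\delta .\tag{9}$$

*First Step.* Put $k=\lfloor n/(m(m+3))\rfloor$. Use the code of Proposition 3 on $m(m+3)$ blocks of length $k$, and fill the remaining positions with a fixed letter.

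Cut $S_0$ into $m(m+3)$ pieces of $\ell_0=\lceil nR_0/(m(m+3)\log2)\rceil$ bits, and put one piece in the common message of each block. Each block has room for $\ell_1=\lfloor kR_c/\log2\rfloor-\ell_0$ more common bits and $\ell_2=\lfloor kR_p/\log2\rfloor$ private bits. These represent an element of $\mathbb F_q$, where $q=2^{\ell_1+\ell_2}$ and $\log q=k\bar R+O(1)$.

Define $w$ by $q/w=2^{\lfloor k\delta/(m\log2)\rfloor}$. For large $n$ we have $(q/w)^m\le e^{k\delta}\le q$, so Subsection IV-B applies.

*Second Step.* Write $S$ with $\lceil\log_2|\mathcal S|\rceil$ bits, and append fresh uniform bits up to the length $d\log_2q$. This is possible by (9). Read the result as a polynomial $f\in\mathcal A$. In each of $m$ rounds, draw a fresh seed and use $m+3$ blocks to send
$$J,\quad G_1,\quad G_2,\quad G_1f_1(J)+G_2,\quad\ldots,\quad G_1f_m(J)+G_2 .$$

*Decoding.* Eve decodes the common messages. Bob decodes all blocks and solves the resulting $\mathbb F_2$-linear system for $f$.

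*Proof of Theorem 11.* By Lemma 4, there is a chain with $R_0<I_0$, $R_0+R<I_0+I_Y$ and $I_Y-I_Z>C-\epsilon/2$. We may assume $I_Y>0$, after a little time sharing with the chain in which $U$ is constant and $V=X$ is uniform. Choose $R_c$ and $R_p$ as in the construction, with
$$\Delta:=R_p-I_Z>C-\epsilon/2,$$
and take $\delta\le\epsilon/8$.

Proposition 3 and Lemma 10 give the error bound. It remains to prove
$$I(F;Z^n|S_0)\le\mathbf E\bigl[n(R-\Delta+4\delta)-\imath(S|F,S_0)\bigr]_++e^{-n\kappa}.\tag{10}$$
If $\Delta\le4\delta$, the right side is at least $nR-H(S|F,S_0)\ge I(F;S|S_0)$, and (10) follows from data processing. So assume $\Delta>4\delta$, and fix $S_0=s_0$. The estimates below are uniform in $s_0$.

*Step (1): One block.* Let $W$ be Eve's channel from $b\in\mathbb F_q$ to $\mathcal Z^k$ in one block. Let $u$ and $v$ be the sequences assigned to $b$. Define $W'_b$ as the restriction of $W_b$ to those $z$ for which the joint type $Q$ of $(u,v,z)$ lies in a small fixed neighborhood of $P_{UVZ}$. The removed mass is exponentially small.

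For such $z$ we have $W_b(z)\le e^{-kH_Q(Z|UV)}$. For a given $u$, at most $e^{kH_Q(Z|U)}$ sequences $z$ have the joint type $Q_{UZ}$ with $u$. There are at most $2^{\ell_1}$ sequences $u$ and polynomially many types. By continuity of $I_Q(V;Z|U)$,
$$\sum_z\max_bW'_b(z)\le e^\lambda,\qquad\lambda:=\ell_1\log2+k(I_Z+\delta)=k(\bar R-\Delta+\delta)+O(1).$$

*Step (2): One round.* We have $e^\lambda(q/w)^m/q\le e^{-k(\Delta-2\delta)+O(1)}$, and $w/q$ is also exponentially small. By Lemma 9, the channel from $f$ to the seed and Eve's last $m$ blocks of a round is $(m\lambda,\eta)$-bounded and $(K,\eta)$-resolving. Here $\eta=e^{-n\kappa'}$ for some $\kappa'>0$, which we decrease so that $(m+1)\kappa'\le\delta$.

*Step (3): All rounds.* Let $O^m$ be the outputs of these $m$ channels. Eve's remaining observations can be generated from the seeds and $s_0$. Hence, with $Q^*_{s_0}$ from Theorem 7,
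$$I(F;Z^n|S_0)\le I(F;O^m|S_0)\le\mathbf E\,D(P_{O^m|F,S_0}\|Q^*_{S_0}).$$
Apply (5) to the conditional distribution of $f$ given $(F,S_0)$. The last term of (5) is $O(n)e^{-n\kappa'}$. The threshold in its first term is
$$m^2\lambda+\log K+(m+1)\log(1/\eta)\le m^2k(\bar R-\Delta+\delta)+mk\bar R+n\delta+O(1).$$
Because of the appended bits,
$$\imath(f|F,S_0)\ge\imath(S|F,S_0)+m(m-1)k\bar R-nR-O(1).$$
Subtracting, we find that the threshold for $\imath(S|F,S_0)$ is at most
$$n\Bigl(R+\frac{2\bar R}{m+3}-\frac m{m+3}(\Delta-\delta)+\delta\Bigr)+O(1).$$
By (9) and $\Delta\le\bar R$, this is at most $n(R-\Delta+4\delta)$ for large $n$. This proves (10). ∎

The leakage about $F$ is also limited by the entropy of $F$. The two bounds can be combined inside the expectation. Define
$$L^{\rm u}_n(F):=\mathbf E\min\bigl\{\imath(F|S_0),\ [n(R-C)-\imath(S|F,S_0)]_+\bigr\}.$$

**Corollary 12.** *For large $n$, the code of Theorem 11 satisfies $I(F;Z^n|S_0)\le L^{\rm u}_n(F)+n\epsilon+2$ for every joint distribution of $(S_0,S,F)$.*

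*Proof.* Let $\Theta=1$ if the minimum is attained by its first term, and $\Theta=0$ otherwise. By (3), conditioning on $\Theta$ costs at most $\log2$.

Given $\Theta=1$, the leakage is at most $\mathbf E[\imath(F|S_0)\mid\Theta=1]$ by (2). Given $\Theta=0$, apply (8) to the conditional distribution. We have
$$\imath(S|F,S_0,\Theta)=\imath(S|F,S_0)-\imath(\Theta|F,S_0),$$
and the last term is non-negative with mean at most $\log2$. Adding the two cases gives the claim. ∎

**Remark 13.** Code Construction 1 depends on the channel only through the choice of its parameters. With these fixed, (10) holds for every channel, with $\Delta=R_p-I(V;Z|U)$ evaluated on that channel. Reliability holds whenever $R_c<I_0$ and $R_p<I_Y$. So the code is universal for both source and channel.

The Second Step and its inversion take polynomial time in $n$. They need only repeated squaring, Gaussian elimination, and irreducible polynomials in characteristic two [19].

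**Remark 14.** Theorem 11 is false for deterministic encoders. Let $R_0=0$ and $\epsilon<C<R$, and let $S$ be uniform on $\lfloor e^{nR}\rfloor$ values. Lemmas 4 and 5 give
$$\sum_iI(X_i;Z_i)\ge I(S;Z^n)\ge n(R-C)-o(n).$$
So some letter $F=X_i$, which is now a function of $S$, leaks at least $R-C-o(1)$. By (1), the right side of (8) tends to zero for this $F$.

### B. Converse

Let $|\mathcal S_i|=\lfloor e^{nR_i}\rfloor$, and fix a non-empty set $\mathcal I$. A *relabeling* is a map
$$\pi(s_0,s_{\mathcal I},s_{\mathcal I^c})=(\pi_0s_0,\ \pi_1s_{\mathcal I},\ \pi_{s_{\mathcal I}}s_{\mathcal I^c}),$$
where $\pi_0$, $\pi_1$ and all $\pi_{s_{\mathcal I}}$ are permutations. It preserves the joint law of $\imath(S_0)$, $\imath(S_{\mathcal I}|S_0)$ and $\imath(S_{\mathcal I^c}|S_{\mathcal I},S_0)$. In particular, it preserves $L^{\rm u}_n(S_{\mathcal I})$.

**Theorem 15.** *Consider any sequence of codes that is reliable for uniform independent messages. Every sequence of sources has relabelings under which*
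$$I(S_{\mathcal I};Z^n|S_0)\ge L^{\rm u}_n(S_{\mathcal I})-o(n).$$

Together with Corollary 12, this determines the minimax leakage rate over every class of sources that is closed under relabeling. For the proof we need a version of Lemma 5 that holds in probability. Let $\tilde Z^n$ be obtained from $Z^n$ by independently replacing each letter, with probability $\tau$, by a uniform letter.

**Lemma 16.** *For the codes of Theorem 15, uniform independent messages and any $\epsilon>0$, there is $\tau>0$ such that*
$$\Pr\{\imath(S|\tilde Z^n,S_0)>n(C+\epsilon)\}\to0 .$$

*Proof.* Choose $\tau$ with $h_{\rm b}(\tau)+\tau\log|\mathcal Z|<\epsilon/2$. All transition probabilities from $X$ to $\tilde Z$ lie in $[\tau/|\mathcal Z|,1]$. So changing one letter of $z$ changes $\log P(z|s_0)-\log P(s,z|s_0)$ by at most $2\log(|\mathcal Z|/\tau)$.

Given $(S_0,S,X^n)$, the letters of $\tilde Z^n$ are independent. By the Efron–Stein inequality, $\imath(S|\tilde Z^n,S_0)$ has conditional variance $O(n)$ around its conditional mean $\mu$. It therefore suffices to show that $\mathcal E=\{\mu>n(C+\epsilon/2)\}$ has vanishing probability.

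Suppose that $\Pr\mathcal E$ stays bounded away from zero along a subsequence. The event is determined by $(S_0,S,X^n)$. Conditioning on it thus gives a new source and a new stochastic encoder for the same channel, and the errors still vanish. By (2),
$$H(S_0|\mathcal E)\ge nR_0-O(1),\qquad H(S|S_0,\mathcal E)\ge nR-O(1),$$
$$H(S|\tilde Z^n,S_0,\mathcal E)\ge n(C+\epsilon/2)-O(1).$$
On the other hand, Lemmas 4 and 5 give
$$H(S|\tilde Z^n,S_0,\mathcal E)\le H(S|Z^n,S_0,\mathcal E)+H(Z^n|\tilde Z^n,\mathcal E)\le n\bigl(C+h_{\rm b}(\tau)+\tau\log|\mathcal Z|\bigr)+o(n).$$
This contradicts the choice of $\tau$. ∎

*Proof of Theorem 15.* Fix $\epsilon>0$ and take $\tau$ from Lemma 16. Let $W(z|s_0,s)$ be the law of $\tilde Z^n$ under the code, and let $Q(z|s_0)$ be its uniform average over $s$.

Draw $(S_0,S)$ from the given source $P$. Draw all permutations in $\pi$ uniformly and independently, and transmit $\pi(S_0,S)$. The transmitted messages are then uniform. By Lemma 16, with probability tending to one,
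$$W(\tilde Z^n|\pi(S_0,S))\ge|\mathcal S|\,e^{-n(C+\epsilon)}\,Q(\tilde Z^n|\pi_0S_0).\tag{11}$$

Given $\pi$, $S_0$ and $\tilde Z^n$, the posterior probability of the true value of $S_{\mathcal I}$ is $\alpha/(\alpha+\beta)$. Here $\alpha$ and $\beta$ are the sums of
$$P(s'|S_0)\,W(\tilde Z^n|\pi(S_0,s'))$$
over $s'_{\mathcal I}=S_{\mathcal I}$ and over $s'_{\mathcal I}\ne S_{\mathcal I}$, respectively. The term $s'=S$ and (11) give
$$\alpha\ge e^{-\imath(S|S_0)}|\mathcal S|\,e^{-n(C+\epsilon)}\,Q(\tilde Z^n|\pi_0S_0).$$

To bound $\beta$, condition on $(S_0,S)$, $\pi(S_0,S)$ and $\tilde Z^n$. For $s'_{\mathcal I}\ne S_{\mathcal I}$, the secret part of $\pi(S_0,s')$ is uniform on the tuples whose $\mathcal I$-part differs from $\pi_1S_{\mathcal I}$. These form at least half of $\mathcal S$. So the conditional mean of $\beta$ is at most $2Q(\tilde Z^n|\pi_0S_0)$. By Markov's inequality, $\beta\le e^{n\epsilon}Q(\tilde Z^n|\pi_0S_0)$ with probability tending to one.

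Consider the information density $\jmath=\imath(S_{\mathcal I}|S_0)-\log(1+\beta/\alpha)$. On the two events above,
$$\jmath\ge\imath(S_{\mathcal I}|S_0)-[\imath(S|S_0)-n(R-C-2\epsilon)]_+-O(1).$$
Since $\imath(S|S_0)=\imath(S_{\mathcal I}|S_0)+\imath(S|S_{\mathcal I},S_0)$, this implies
$$[\jmath]_+\ge\min\bigl\{\imath(S_{\mathcal I}|S_0),\ [n(R-C)-\imath(S|S_{\mathcal I},S_0)]_+\bigr\}-2n\epsilon-O(1).$$
The minimum is at most $nR$, so the exceptional events cost $o(n)$. Any information density satisfies $\Pr\{\jmath<-y\}\le e^{-y}$, so its negative part has mean at most $1$. Therefore
$$I(S_{\mathcal I};Z^n|S_0,\pi)\ge I(S_{\mathcal I};\tilde Z^n|S_0,\pi)=\mathbf E\jmath\ge L^{\rm u}_n(S_{\mathcal I})-2n\epsilon-o(n).$$
For each $n$, choose the relabeling with the largest leakage. Since $\epsilon$ is arbitrary, the theorem follows. ∎

## VI. Secure Multiplex Coding with Common Messages: Known Source

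We now let the encoder and the decoders depend on the source.

### A. Capacity Region

**Theorem 17.** *Let $(R_0,R)\in\mathcal D^\circ$, $|\mathcal S_i|\le e^{nR_i}$ and $\epsilon>0$. There is $\kappa>0$ such that, for all large $n$, every joint distribution of the messages has a code with $P_b+P_e\le e^{-n\kappa}$ and*
$$I(S_{\mathcal I};Z^n|S_0)\le n[R_{\mathcal I}-C(R_0,R)+\epsilon]_++e^{-n\kappa}\quad\text{for all }\mathcal I .$$

Every point of $\mathcal D$ moves into $\mathcal D^\circ$ when the rates are scaled down, and this does not decrease $C$. So (4) is the capacity region for arbitrary sources, the converse being that for uniform messages. Moreover, when $R_{\mathcal I}<C(R_0,R)$, strong security holds with no condition on the source.

We prove a more flexible statement. Call a non-empty set $\Omega\subset\mathcal S_0\times\mathcal S$ *$(n,r_0,r)$-small* if at most $e^{nr_0}$ values of $s_0$ occur in it, each with at most $e^{nr}$ values of $s$.

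**Lemma 18.** *Let $(r_0,r)\in\mathcal D^\circ$ and $\epsilon>0$. There is $\kappa>0$ such that the following holds for all large $n$. For every source and every $(n,r_0,r)$-small set $\Omega$, there is a code with error at most $e^{-n\kappa}$ on each message in $\Omega$, such that every function $F$ of $(S_0,S)$ satisfies*
$$I(F;Z^n|S_0)\le\mathbf E\bigl[1_\Omega\,\imath(F|S_0)-n(C(r_0,r)-\epsilon)\bigr]_++e^{-n\kappa}.$$

*Proof.* Put $M=\lfloor e^{nr}\rfloor$. For each $s_0$, give disjoint sets of $\lfloor MP(s|s_0)\rfloor+1$ labels to the values $s$ with $(s_0,s)\in\Omega$. This takes at most $2M$ labels. Reserve $M$ further labels, shared by all messages outside $\Omega$.

Alice draws a label $\hat S$ uniformly from the set belonging to her message. Let $\hat S_0$ be the index of $S_0$ among the values occurring in $\Omega$, or a fixed index if it does not occur. On $\Omega$, the index determines $S_0$, and the pair $(\hat S_0,\hat S)$ determines $S$.

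Given $S_0$, each label of a message in $\Omega$ has probability at most $1/M$ and determines $F$. Given $(F,S_0)$, each reserved label has probability at most $1/M$. Hence
$$\imath(\hat S|F,S_0)\ge\log M-1_\Omega\,\imath(F|S_0).\tag{12}$$

By Lemma 4, choose $0<\delta\le\epsilon/4$ with $(r_0,r+\delta)\in\mathcal D^\circ$ and $C(r_0,r+\delta)\ge C(r_0,r)-\epsilon/4$. Send $(\hat S_0,\hat S)$ with the code of Theorem 11 for the rates $(r_0,r+\delta)$ and the parameter $\epsilon/4$. For large $n$, the threshold in (8) is at most $\log M-n(C(r_0,r)-\epsilon)$. Apply (8) conditionally on each value of $S_0$, and insert (12). ∎

*Proof of Theorem 17.* Apply Lemma 18 with $\Omega=\mathcal S_0\times\mathcal S$ and $\epsilon/2$. By (1), the mean of $[\imath(S_{\mathcal I}|S_0)-n(R_{\mathcal I}+\epsilon/2)]_+$ is at most $e^{-n\epsilon/2}$. The claim follows after decreasing $\kappa$. ∎

### B. Optimal Leakage for a General Sequence of Sources

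From now on we assume only $\log(|\mathcal S_0||\mathcal S|)=O(n)$, so the messages need not be compressed. For a function $F$ of $(S_0,S)$, put
$$h_0=\tfrac1n\imath(S_0),\qquad h=\tfrac1n\imath(S|S_0),\qquad h_F=\tfrac1n\imath(F|S_0).$$
Note that $0\le h_F\le h$.

**Theorem 19.** *Suppose that $(h_0,h)\in\mathcal D_\gamma$ with probability tending to one, for some $\gamma>0$.*

*(a) For every $\epsilon>0$, there is a reliable sequence of codes such that*
$$I(F;Z^n|S_0)\le n\,\mathbf E[h_F-C(h_0,h)+\epsilon]_++O(1).$$

*(b) Every reliable sequence of codes satisfies*
$$I(F;Z^n|S_0)\ge n\,\mathbf E[h_F-C(h_0,h)]_+-o(n).$$

*Both bounds hold uniformly for all functions $F$ of $(S_0,S)$.*

The hypothesis only says that the source can be transmitted with some margin. Indeed, the argument for (b) shows that reliability forces the distance from $(h_0,h)$ to $\mathcal D$ to vanish in probability.

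To compare the two settings, let $(S_0,S_{\mathcal I})$ be uniform. Given these, let $S_{\mathcal I^c}$ be uniform on a set of size $e^{ng}$. The optimal leakage rate is
$$[R_{\mathcal I}-C(R_0,R_{\mathcal I}+g)]_+$$
if these sets are known, and
$$\min\{R_{\mathcal I},\ [R-C(R_0,R)-g]_+\}$$
in the worst case if they are not. Both reduce to (4) when $g=R_{\mathcal I^c}$. For $g=0$ and $0<R_{\mathcal I}<C(R_0,R)<R$, the first is zero and the second is positive. So the dependence of the code on the source in Theorem 17 cannot be removed.

*Proof of Theorem 19.* Fix a small $\delta\in(0,\gamma/2)$.

(a) Let $\Theta=(\lceil h_0/\delta\rceil,\lceil h/\delta\rceil)$ if $(h_0,h)\in\mathcal D_\gamma$, and $\Theta=\bot$ otherwise. Since $\mathcal D$ is bounded, $\Theta$ ranges over a fixed finite set. Alice first sends $\Theta$ to Bob and to Eve, using $\lceil\sqrt n\rceil$ letters for each, with vanishing error. Let $n'$ be the number of remaining letters. If $\Theta=\bot$, she fills them with a fixed word.

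For $\theta\ne\bot$, put $x_\theta=\delta\theta+(\delta,\delta)\in\mathcal D^\circ$. The set $\{\Theta=\theta\}$ is $(n',x_\theta)$-small for large $n$. Alice uses the code of Lemma 18 of length $n'$ for the conditional source given $\Theta=\theta$, with the parameter $\epsilon/2$. The resulting sequence is reliable.

By Lemma 4, for small $\delta$ and large $n$,
$$n'(C(x_\theta)-\epsilon/2)\ge n(C(h_0,h)-\epsilon)\quad\text{on }\{\Theta=\theta\}.$$
Also $\imath(F|S_0,\Theta)\le\imath(F|S_0)+\imath(\Theta|F,S_0)$. Averaging the bound of Lemma 18 and using (3), we obtain (a) with the additive term $2H(\Theta)+o(1)$.

(b) This time let $\Theta=(\lfloor h_0/\delta\rfloor,\lfloor h/\delta\rfloor,\lfloor h_F/\delta\rfloor)$ if $(h_0,h)\in\mathcal D_\gamma$, and $\Theta=\bot$ otherwise. It again ranges over a fixed finite set. Put $\xi=\max(1/n,\sqrt{P_b+P_e})$. Call $\theta\ne\bot$ *good* if $\Pr\{\Theta=\theta\}\ge\xi$. Then $\Theta$ is good with probability tending to one.

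Condition on a good value $\theta$. The error is then at most $\xi$. By (2), the normalized conditional versions of $H(S_0)$, $H(S|S_0)$ and $H(F|S_0)$ are within $\delta+(\log n)/n$ of every value that $h_0$, $h$ and $h_F$ take on $\{\Theta=\theta\}$.

For large $n$, Lemma 5 therefore gives a point $x\in\mathcal D$ with $(h_0,h)\le x+(2\delta,2\delta)$ and
$$H(F|Z^n,S_0,\Theta=\theta)\le H(S|Z^n,S_0,\Theta=\theta)\le nC(x)+o(n).$$
Lemma 4 gives $C(x)\le C(h_0,h)+O(\delta)$. Hence, at every point of $\{\Theta=\theta\}$,
$$I(F;Z^n|S_0,\Theta=\theta)\ge n[h_F-C(h_0,h)]_+-O(\delta)n .$$
Average over the good values and apply (3). By (1) and $h_F\le h$, the other values contribute $o(1)$ to $\mathbf Eh_F$. Since $\delta$ is arbitrary, (b) follows. ∎

### C. Strong Security

Let $\overline H_{\mathcal I}$ be the infimum of the numbers $a$ with $\Pr\{h_{S_{\mathcal I}}>a\}\to0$. For a stationary ergodic source, this is the conditional entropy rate of $S_{\mathcal I}$ given $S_0$.

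**Corollary 20.** *Suppose that $(h_0,h)$ converges in probability, at any speed, to a point $x\in\mathcal D^\circ$.*

*(a) One reliable sequence of codes makes $I(S_{\mathcal I};Z^n|S_0)$ exponentially small for all $\mathcal I$ with $\overline H_{\mathcal I}<C(x)$.*

*(b) If $\overline H_{\mathcal I}>C(x)$, no reliable sequence has $I(S_{\mathcal I};Z^n|S_0)=o(n)$.*

*Proof.* For (a), put $x'=x+(\delta,\delta)$. Let $\Omega$ be the set on which $(h_0,h)\le x'$ and $h_{S_{\mathcal I}}\le C(x')-\delta$ for all the sets $\mathcal I$ in question. It is $(n,x')$-small. By Lemma 4, $\Pr\Omega\to1$ for small $\delta$. With $\epsilon=\delta$, the expectation in Lemma 18 is zero.

For (b), Lemma 4 shows that $C(h_0,h)\to C(x)$ in probability. Now apply Theorem 19(b). ∎

For a general source with $h_F\le C(h_0,h)-\epsilon$, Theorem 19(a) gives bounded leakage. It is natural to ask whether the leakage can always be made to vanish. It cannot.

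**Example 21.** We measure information in bits and use no common message. Let $X=(X',X'')\in\{0,1\}^2$ and $Y=X$. Eve always sees $X'$, and she sees $X''$ exactly when $X'=0$.

Take $U$ constant and $V=X$, with $X''$ uniform and independent of $X'$, and $\Pr\{X'=1\}=p$. Then $I_Y=1+h_{\rm b}(p)$ and $I_Y-I_Z=p$. So $C(0,r)\ge1$ for $r\le1$, and $C(0,r)\ge1/2$ for $r\le2$.

Toss a fair coin. On heads, $S_1$ is uniform on $\lfloor2^{0.9n}\rfloor$ non-zero values and $S_2=0$. On tails, $S_1=0$ and $S_2$ is uniform on $\lfloor2^{1.9n}\rfloor$ values. For large $n$ we always have $h_{S_1}\le C(0,h)-0.05$, so $I(S_1;Z^n)=O(1)$ is achievable.

Suppose that a reliable sequence has $I(S_1;Z^n)\to0$. Let $\mathcal E$ be the event, visible to Eve, that $X'^n$ has at least $0.8n$ ones. At most $2^{n(1+h_{\rm b}(0.8))}<2^{1.73n}$ inputs lie in $\mathcal E$. Reliability thus forces $\Pr\{\mathcal E\mid\text{tails}\}\to0$. The coin is a function of $S_1$, so Pinsker's inequality gives $\Pr\{\mathcal E\mid\text{heads}\}\to0$ as well.

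Outside $\mathcal E$, Eve knows $X^n$ up to a list of size $2^{0.8n}$, and she can apply Bob's decoder to each entry. Hence $H(S_1|Z^n,\text{heads})\le0.8n+o(n)$. This gives $I(S_1;Z^n)\ge0.05n-o(n)$, a contradiction. So the term $O(1)$ in Theorem 19(a) cannot be replaced by $o(1)$.

## VII. Conclusion

The uniformity conditions in the capacity and strong security theorems of SMC are unnecessary when the code is designed for the source. We have determined the optimal leakage rate for general sources, both when the source is known and when it is not. All the codes come from one source-universal construction, which reuses the message as a weak random source in a constant number of rounds.

We have not optimized the exponent $\kappa$ or the amount of private randomness. The exact condition for strong security also remains open when $(h_0,h)$ does not concentrate. Example 21 shows that it differs from the condition for weak security.

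## Appendix: Proof of Lemma 5

We follow [2], checking that neither uniformity nor independence is used. Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Put
$$U=(J,S_0,Y^{J-1},Z_{J+1}^n),\qquad V=(U,S),\qquad(X,Y,Z)=(X_J,Y_J,Z_J).$$
Since the channel is memoryless, $U\to V\to X\to YZ$ is a Markov chain. Csiszár's sum identity gives
$$\Sigma:=\sum_iI(Z_{i+1}^n;Y_i|S_0,Y^{i-1})=\sum_iI(Y^{i-1};Z_i|S_0,Z_{i+1}^n).$$
Define $\Sigma'$ in the same way, with $(S_0,S)$ in place of $S_0$. Expanding $I(S,Z_{i+1}^n;Y_i|S_0,Y^{i-1})$ in two ways, and doing the same for $Z$, we obtain
$$I(S;Y^n|S_0)=nI_Y+\Sigma-\Sigma',\qquad I(S;Z^n|S_0)=nI_Z+\Sigma-\Sigma' .$$
Moreover,
$$I(S_0;Y^n)+\Sigma=\sum_iI(S_0,Z_{i+1}^n;Y_i|Y^{i-1})\le nI(U;Y),$$
and likewise $I(S_0;Z^n)+\Sigma\le nI(U;Z)$.

By Fano's inequality, $H(S_0,S|Y^n)$ and $H(S_0|Z^n)$ are at most $n\zeta/2$. Hence
$$H(S_0)+\Sigma\le nI_0+n\zeta/2,\qquad H(S|S_0)\le nI_Y+\Sigma+n\zeta/2 .$$
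It follows that $H(S_0)\le n(I_0+\zeta)$ and $H(S_0,S)\le n(I_0+I_Y+\zeta)$. Since $[a-\zeta]_++[b-\zeta]_+\le[a+b-\zeta]_+$ for $a,b\ge0$, the chain is admissible for $x$. Finally,
$$H(S|Z^n,S_0)=H(S|Y^n,S_0)+n(I_Y-I_Z)\le nC(x)+n\zeta.\qquad∎$$
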